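\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RS}{\widehat{\mathbb{C}}}
\newcommand{\GOD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsim}{\mathrel{\underset{0}{\sim}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

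\title{The Fine Structure of Herman Rings\\ of Arbitrary Rotation Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shishikura's surgery gives a partial conjugacy between a quadratic polynomial with a Siegel disk and a cubic rational map with a Herman ring. For rotation numbers of bounded type, Fagella and Henriksen showed that this conjugacy is $C^{1+\alpha}$-conformal at the critical point, and that the two Julia sets are tightly similar there. We prove both statements for all Brjuno numbers, which is the full range in which the rings exist, and with an absolute exponent $\alpha$. The same regularity holds for the straightening of any quadratic-like map with an irrationally indifferent fixed point.
\end{abstract}

\section{Introduction}

A \emph{rotation domain} of a rational map is a periodic Fatou component on which the return map is conformally conjugate to an irrational rotation. It is a \emph{Siegel disk} if it is simply connected and a \emph{Herman ring} otherwise; see \cite{Mi} for background. The two kinds are linked by a surgery of Shishikura \cite{Sh1}, which fills the hole of a ring with a rotating disk. The surgery comes with a quasiconformal map $\Phi$ between the two dynamical planes, and how much geometry the planes share depends on the regularity of $\Phi$.

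Fagella and Henriksen \cite{FH} studied this question for a model family of cubic maps. When the rotation number is of bounded type, they proved that $\Phi$ is $C^{1+\alpha}$-conformal at the critical point, and deduced that the two Julia sets look alike under magnification. They rely on McMullen's theorem \cite{Mc2} that the critical point is a measurable deep point, which makes the support of the dilatation of $\Phi$ small in area. For bounded type much more is known today. Avila and Lyubich \cite{AL} proved quasiconformal rigidity of Siegel maps, and Lim \cite{Lim} proved $C^{1+\alpha}$ rigidity for all unicritical holomorphic maps of quasicircles.

Numbers of bounded type have measure zero, and for other rotation numbers the picture can be very different. The critical point need not lie on the boundary of the Siegel disk, and the Julia set can have positive area \cite{BC}. For numbers of high type there is the near-parabolic renormalization of Inou and Shishikura \cite{IS}. For arbitrary numbers, Dudko and Lyubich \cite{DL} obtained uniform a priori bounds. Building on these and on \cite{DLi}, Dudko, Lim and Lyubich \cite{DLL} recently proved that the rescaled limits of neutral quadratic polynomials are determined by their combinatorics. As they point out, this gives universality without exponential convergence. For analytic critical circle maps, on the other hand, $C^{1+\alpha}$ regularity at the critical point is known for every irrational rotation number, by work of Khmelev and Yampolsky \cite{KY}.

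In this paper we remove the arithmetic hypothesis from the regularity and similarity theorems of \cite{FH}, and we show that the exponents can be taken independent of both the rotation number and the map. These are Theorems A and B. Theorem C is the corresponding result for quadratic-like maps, and includes the Cremer case.

We make no estimate of the area of the support of the dilatation. We show instead that the Beltrami coefficient of $\Phi$ has small \emph{averages} near the critical point. Around almost every point of its support, and at many scales, the dynamics contains a copy of $\xi\mapsto\xi^2$. A coefficient invariant under such a map cannot be nearly constant, and a martingale inequality turns each of these scales into a definite amount of cancellation. The principle that nonlinearity forces conformality is due to McMullen \cite[Chapter 9]{Mc1}. His inflexibility theorem asks for nonlinearity at all scales, whereas here the useful scales vary with the point and may be arbitrarily sparse. Counting scales along each point is an idea familiar from mean porosity \cite{KR}. Apart from classical results, the proof uses one external theorem, the uniform bounds of \cite{DL}, stated below as Theorem \ref{DL}.

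\subsection{Setup and statement of results}

Let $\theta=[a_1,a_2,\dots]\in(0,1)$ be irrational, with convergents $p_n/q_n$. It is of \emph{bounded type} if $\sup a_n<\infty$, and a \emph{Brjuno number} if $\sum q_n^{-1}\log q_{n+1}<\infty$. Put $\lambda=e^{2\pi i\theta}$ and
\[
P(z)=\lambda z+z^2 .
\]
We write $\omega=-\lambda/2$ for the critical point, $v=P(\omega)$ for the critical value, and $J(P)$, $K(P)$ for the Julia set and the filled Julia set. The polynomial has a Siegel disk $S$ around $0$ exactly when $\theta$ is a Brjuno number \cite{Yo}. These are also exactly the rotation numbers of the invariant Herman rings in the family
\[
f_{a,b}(z)=bz^2\,\frac{az+1}{z+a};
\]
see \cite{BFGH}. Let $f=f_{a,b}$ have an invariant Herman ring $H$ whose rotation number, measured counterclockwise, is $\theta$. The ring separates $0$ and one free critical point $\omega_1$ from $\infty$ and the other free critical point $\omega_2$. Denote by $\partial^2H$ the outer boundary component of $H$, and by $A_f(\infty)$ the immediate basin of infinity.

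\begin{theoremA}
There is an absolute constant $\alpha>0$ with the following property. Let $\theta$ be any Brjuno number and let $P$ and $f$ be as above. Then there are a $P$-invariant Jordan domain $D\Subset S$ and a quasiconformal map $\Phi:\RS\to\RS$ such that
\begin{enumerate}[\rm (a)]
\item $\Phi\circ P=f\circ\Phi$ on $\RS\setminus D$;
\item $\Phi(J(P))=\partial A_f(\infty)$, $\Phi(\partial S)=\partial^2H$ and $\Phi(\omega)=\omega_2$;
\item $\bar\partial\Phi=0$ almost everywhere outside $\GOD=\bigcup_{n\ge0}P^{-n}(D)$;
\item $\Phi$ is $C^{1+\alpha}$-conformal at $\omega$, and $\Phi'(\omega)\ne0$.
\end{enumerate}
\end{theoremA}

Parts (a)--(c) come from the surgery, as in \cite{FH}. The new statement is (d). We use the following terminology from \cite{Mc1} and \cite{FH}.

\begin{definition}[$C^{1+\alpha}$ conformality, tight similarity]
A map $\Phi$ is \emph{$C^{1+\alpha}$-conformal} at $z_0$ if
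\[
\Phi(z)=\Phi(z_0)+\Phi'(z_0)(z-z_0)+O(|z-z_0|^{1+\alpha})
\]
for some $\Phi'(z_0)\in\C$. Compact sets $X,Y$ are \emph{tightly similar} at $0$ with exponent $\beta>0$, written $X\tsim Y$, if $\dist(z,X)+\dist(z,Y)=O(|z|^{1+\beta})$ as $z\to0$ in $X\cup Y$.
\end{definition}

\begin{theoremB}
Let $\theta$ be any Brjuno number, let $P$, $f$ and $\Phi$ be as in Theorem A, and put $L=\Phi'(\omega)$.
\begin{enumerate}[\rm (a)]
\item With an absolute exponent,
\[
L(J(P)-\omega)\tsim\partial A_f(\infty)-\omega_2\tsim J(f)-\omega_2 .
\]
\item For an absolute constant $\tau<1$,
\[
\frac{f^{q_n}(\omega_2)-\omega_2}{P^{q_n}(\omega)-\omega}=L+O(\tau^n).
\]
\item $S$ contains an open triangle with a vertex at $\omega$ if and only if $H$ contains one with a vertex at $\omega_2$.
\end{enumerate}
\end{theoremB}

The similarity spreads to the preimages of both critical points. On the inner side of the ring one sees the mirror image of $J(P)$.

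\begin{corollary}\label{cor}
Let $\omega'$ be an iterated preimage of $\omega$ under $P$, and $u$ an iterated preimage of $\omega_j$ under $f$. For some $L'\neq0$, the set $J(f)-u$ is tightly similar at $0$ to $L'(J(P)-\omega')$ if $j=2$, and to the complex conjugate of this set if $j=1$.
\end{corollary}

The method does not need a rotation domain.

\begin{theoremC}
Let $\theta$ be any irrational number, and let $\Phi$ be a hybrid conjugacy from $P$ to a quadratic-like map, that is, a quasiconformal conjugacy defined near $K(P)$ with $\bar\partial\Phi=0$ almost everywhere on $K(P)$. Then $\Phi$ is $C^{1+\alpha}$-conformal at $\omega$ with $\Phi'(\omega)\ne0$, where $\alpha$ is the constant of Theorem A.
\end{theoremC}

\begin{remark}
Only the exponents are absolute. The constants hidden in $O(\cdot)$ depend on the maps.
\end{remark}

\section{Preliminaries about $P$ and its external map}\label{external}

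From here until Proposition \ref{many} we take $\theta$ of bounded type, and prove estimates that do not depend on $\theta$. The general case will follow by a limit. The present section contains real bounds for the external map, for which see also \cite{DLi}, and a form of the approximate rotation used in \cite{Mc2,Lim}. We derive everything from Theorem \ref{DL} in the form that we need.

The letters $C>0$ and $\tau\in(0,1)$ stand for absolute constants that may change from line to line. The symbols $\lesssim$, $\asymp$ and the words ``bounded'' and ``uniformly'' also refer to absolute constants. Levels $n,m$ are at least an absolute integer $n_0$, which we increase finitely many times. Besides the usual Koebe theorems we use two standard facts.
\begin{itemize}
\item[(K)] If $\phi$ is univalent on a simply connected domain and omits a value $p\in\C$, then $|\phi-p|$ takes comparable values at points at bounded hyperbolic distance.
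\item[(Q)] A $K$-quasiconformal embedding of $B(z,2R)$ into $\C$ is $\eta$-quasisymmetric on $\overline B(z,R)$, with $\eta$ depending only on $K$. Here $R=\infty$ is allowed.
\end{itemize}

By the Douady--Ghys--Herman--\'Swi\c{a}tek theorem (see \cite[Section 7.2]{BF}), $Z=\overline S$ is a closed quasidisk, $\omega\in\partial Z$, and $P|_Z$ is conjugate to a rotation. Put
\[
c_k=(P|_Z)^k(\omega)\ \ (k\in\ZZ),\qquad \sigma(z)=2\omega-z,\qquad Z'=\sigma(Z),\qquad \Omega=\C\setminus Z .
\]
Since $P(z)-v=(z-\omega)^2$, we have $P^{-1}(Z)=Z\cup Z'$ and $Z\cap Z'=\{\omega\}$.

Two points of $\Omega$ will be called \emph{near} if their hyperbolic distance in $\Omega$ is bounded. Let $\delta(z)=\dist(z,Z)$. As $Z\subset\overline B(0,2)$ is connected and has diameter at least $1/2$, the hyperbolic density satisfies $\varrho_\Omega\asymp1/\delta$ on bounded sets. So, on bounded sets, near points $z,z'$ satisfy $|z-z'|\lesssim\delta(z)\asymp\delta(z')$.

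Let $\Pi:\HH\to\Omega$ be the universal covering by the upper half-plane with deck group $\ZZ$. It extends continuously to $\R$, and we normalize it by $\Pi(0)=\omega$. The \emph{external map} $g:\R\to\R$ is a lift of $P|_{\partial Z}$. Put $x_k=g^k(0)$. The map $g$ is conjugate to a translation by a homeomorphism commuting with $x\mapsto x+1$, and lengths measured after this conjugacy are called \emph{combinatorial}. An \emph{$n$-interval} is an interval of combinatorial length $\theta_n=\dist(q_n\theta,\ZZ)$. We let $g_n$ be the integer translate of $g^{q_n}$ that moves each point across an $n$-interval. Recall that $2\theta_{n+2}<\theta_n$, $q_{n+2}\ge2q_n$, $\theta_n>1/(2q_{n+1})$, and
\begin{equation}\label{best}
\dist(k\theta,\ZZ)\ge\theta_n\quad\text{for }0<|k|<q_{n+1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{DL}}]\label{DL}
There is an absolute constant $C$ such that, for every $\theta$ of bounded type and any three consecutive $n$-intervals $I^-,I,I^+$, the family of curves in $\RS\setminus Z$ joining $\Pi(I)$ to $\partial Z\setminus\Pi(I^-\cup I\cup I^+)$ has extremal width at most $C$.
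\end{theorem}

\begin{lemma}\label{real}
Adjacent $n$-intervals have comparable lengths.
\end{lemma}

\begin{proof}
Length in $\R/\ZZ$ is harmonic measure seen from infinity. For an arc $X\subset\partial Z$, the harmonic measure of $P(X)$ in $\RS\setminus Z$ is twice that of $X$ in the smaller domain $\RS\setminus(Z\cup Z')$. Hence $g$ is $2$-Lipschitz. For $n\ge5$ we have $3\theta_n<\dist(\theta,\ZZ)$, so $T=I^-\cup I\cup I^+$ is disjoint from $g^{-1}(T)$ modulo $1$. The arc complementary to $T$ therefore has length at least $|I|/2$. If $|I^-|/|I|$ or $|I^+|/|I|$ were very small, the width in Theorem \ref{DL} would be very large.
\end{proof}

Let $y_n(x)$ be the length of the shorter of the two $n$-intervals with endpoint $x$. Let $T_n(x)$ be the open interval made of two $n$-intervals on each side of $x$. Lemma \ref{real} has the following immediate consequences.
\begin{itemize}
\item[(R1)] $y_{n+1}\le y_n$ and $y_{n+2}\le\tau y_n$.
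\item[(R2)] $y_n(x')\asymp y_n(x)\asymp|T_n(x)|$ for $x'\in T_n(x)$.
\item[(R3)] $|g_n^{\pm1}(I)|\asymp|I|$ for every interval $I$ that contains an $n$-interval.
\end{itemize}

The map $P:\Omega\setminus Z'\to\Omega$ is a double covering of punctured disks. It follows that there are conformal maps $G_\pm:\HH\to\Pi^{-1}(\Omega\setminus Z')$ with $P\circ\Pi\circ G_\pm=\Pi$, such that $G_+$ has boundary values $g^{-1}$ on $(x_1,x_1+1)$ and $G_-$ has boundary values $g^{-1}$ on $(x_1-1,x_1)$. We have $G_-(w)=G_+(w+1)-1$. One turn around $v$ exchanges the branches of $P^{-1}$, so
\begin{equation}\label{swap}
\Pi\circ G_-=\sigma\circ\Pi\circ G_+ .
\end{equation}
Suppose that an open interval $T$ avoids $x_1,\dots,x_k$ modulo $1$. By composing translates of $G_+$ and reflecting, we extend $g^{-k}|_T$ to a univalent map $F$ on $\C_T=(\C\setminus\R)\cup T$, with $F(\HH)\subset\HH$ and $P^k\circ\Pi\circ F=\Pi$ on $\HH$. Koebe's theorem and (R2) then give the following.
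\begin{itemize}
\item[(R4)] If $g^j(T_n(x))\cap\ZZ=\emptyset$ for $0\le j<k$, then $g^k$ has bounded distortion on the union of the two $n$-intervals with endpoint $x$.
\end{itemize}

We put $u_n=y_n(0)$, $t_n=y_n(x_1)$ and
\[
e_n=\Pi(iu_n),\qquad \ell_n=|e_n-\omega| .
\]

\begin{lemma}\label{scaling}
\begin{enumerate}[\rm (a)]
\item $t_{n+1}\asymp t_n$ and $u_{n+1}\asymp u_n$.
\item If $u_{n+1}\le|x|\le u_n$, then $|g(x)-x_1|\asymp t_n$ and $g'(x)\asymp t_n/u_n$.
\item $\delta(\Pi(iy))\asymp|\Pi(iy)-\omega|$ for $0<y\le u_{n_0}$, and $\ell_{n+1}\asymp\ell_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{best}, the open interval formed by the two $n$-intervals at $0$ avoids $x_j+\ZZ$ for $0<j<q_{n+1}$. Let $F$ be the univalent extension of $g^{1-q_{n+1}}$ from this interval, and put $E_\pm=F\circ G_\pm$. If $I_\pm$ are the open $n$-intervals to the right and left of $x_1$, then $E_\pm$ is univalent on $\C_{I_\pm}$, omits $x'=F(0)$, and equals $g_{n+1}^{-1}$ on $I_\pm$ up to an integer. By (R3), $|E_\pm(x_1\pm t)-x'|\asymp t$ for $Ct_{n+1}\le t\le t_n/2$. By (K), we get $|E_\pm(w)-x'|\asymp|w-x_1|$ on $\Sigma_\pm$, where
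\[
\Sigma_+=\{x_1+te^{i\vartheta}:\ Ct_{n+1}<t<t_n/2,\ 0<\vartheta<3\pi/4\}
\]
and $\Sigma_-$ is its mirror image in the line $\operatorname{Re}w=x_1$.

The sets $E_+(\Sigma_+)$ and $E_-(\Sigma_-)$ are disjoint. Indeed, $G_+(w)=G_-(w')$ forces $\Pi(w)=\Pi(w')$, hence $w=w'$, which contradicts \eqref{swap} because $\sigma$ has no fixed point in $\Omega$. Suppose that $\Lambda=t_n/(2Ct_{n+1})$ is large. The radial segments of each sector form a family of width $(3\pi/4)/\log\Lambda$. Their images lie in $\HH$ and cross a round annulus about $x'$ whose radii have ratio $\gtrsim\Lambda$. Thus
\[
\frac{3\pi/2}{\log\Lambda}\le\frac{\pi}{\log\Lambda-C},
\]
and $\Lambda$ is bounded. This proves $t_{n+1}\asymp t_n$.

The map $G_+$ omits $0$ and sends the first two $n$-intervals to the right of $x_1$ onto those to the right of $0$; similarly for $G_-$ on the left. By (K) and Koebe's theorem, $|G_\pm|\asymp u_n$ and $|G_\pm'|\asymp u_n/t_n$ at the points $x_1\pm t$ and $x_1+it$, whenever $t\asymp t_n$. This gives the rest of (a), and (b).

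It also shows, by the one-quarter theorem, that both points $G_\pm(x_1+it_n)$ are at bounded hyperbolic distance from $iu_n$. By \eqref{swap}, there is a point $z$ such that $z$ and $\sigma(z)$ are both near $e_n$. Then $2|z-\omega|=|z-\sigma(z)|\lesssim\delta(e_n)$, so $\ell_n\asymp\delta(e_n)$. By (a), $\Pi(iy)$ is near $e_n$ for $u_{n+1}\le y\le u_n$, and (c) follows.
\end{proof}

\begin{lemma}\label{qs}
\begin{enumerate}[\rm (a)]
\item If $|k|\le q_n$, then $g^k$ is uniformly quasisymmetric on the union of any two adjacent $n$-intervals.
\item $|g_n(x\pm t)-g_n(x)|\asymp t$ for $t\ge y_n(x)$, and $g_n$ is uniformly quasisymmetric on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{scaling} and (R1) show that $|g(I)|\asymp|I|\,g'(\max_I|x|)$ for intervals $I\subset[-u_{n_0},u_{n_0}]$. Hence, after increasing $n_0$, the map $g$ is uniformly quasisymmetric on every $T_n(x)$ that contains an integer. Let $0<k\le q_n$. By \eqref{best}, $g^j(T_n(x))$ contains an integer for at most four values of $j\in[0,k)$. Between these times (R4) applies. So $g^k$ is, on the two $n$-intervals at $x$, a composition of boundedly many uniformly quasisymmetric maps. Taking inverses gives (a) for $k<0$.

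The estimate in (b) is (R3) if the interval between $x$ and $x\pm t$ contains an $n$-interval. Otherwise $t\asymp y_n(x)$, and it follows from (a) and (R2). Together with (a), which covers $t\le y_n(x)$, it gives quasisymmetry on $\R$.
\end{proof}

For $w=x+iy\in\HH$ we write
\[
g^k[w]=g^k(x)+i\bigl(g^k(x+y)-g^k(x)\bigr).
\]

\begin{lemma}\label{shadow}
There is an absolute $\eps_0\in(0,1)$ such that the following holds for $w=x+iy$ with $0<y<\eps_0y_n(x)$, and $z=\Pi(w)$.
\begin{enumerate}[\rm (a)]
\item If $g^j(T_n(x))\cap\ZZ=\emptyset$ for $0\le j<k$, then $P^k(z)$ lies in $\Omega$ and is near $\Pi(g^k[w])$.
\item Either $P(z)$ lies in $\Omega$ and is near $\Pi(g[w])$, or $z$ is near $e_m$ for some $m\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F$ extend $g^{-k}$ from $g^k(T_n(x))$. By (R4), $F'(g^k(x))\asymp y_n(x)/y_n(g^k(x))$, so the image of $F$ contains $B(x,2\eps_0y_n(x))$ for an absolute $\eps_0$. On this disk $F^{-1}$ is a real-symmetric univalent extension of $g^k$. By Koebe's theorem $F^{-1}(w)$ is at bounded hyperbolic distance from $g^k[w]$, and $\Pi(F^{-1}(w))=P^k(z)$.

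(b) In view of (a) we may assume $0\in T_n(x)$, so that $|w|\lesssim u_n$. If $x\ne0$, one of $G_\pm$ is univalent on $B(g(x),|g(x)-x_1|)$. By Lemma \ref{scaling}(b) its image contains $B(x,2c|x|)$, with $c>0$ absolute. If $y<c|x|$ we conclude as in (a). If $y\ge c|x|$, then $z$ is near $\Pi(iy)$, and $y\asymp u_m$ for some $m\ge n$.
\end{proof}

We define decreasing open neighborhoods of $Z$ by
\[
Y_n=Z\cup\Pi\bigl(\{x+iy:\ 0<y<\eps_0y_n(x)\}\bigr).
\]
Note that $e_n\notin Y_n$. From (R1) and (R2) we get the following, where $C$ depends on the bounds in the hypotheses.
\begin{itemize}
\item[(L)] Let $z$ be near $\Pi(x+iy)$. If $y\le y_n(x)/C$ then $z\in Y_n$, and if $y\lesssim y_n(x)$ then $z\in Y_{n-C}$.
\end{itemize}

\section{Folds near the critical point}\label{folds}

The quasidisks $Z$ are not uniform in $\theta$, because they can have long fjords. We first show that neither a point outside $Y_n$ nor an early point of the critical orbit can come much closer to $\omega$ than $\ell_n$. Bounds of this kind are in the spirit of the pseudo-Siegel disks of \cite{DL}. We obtain them here by extending the iterates of $P|_Z$ quasiconformally.

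The Beurling--Ahlfors extension of $g^k$ is a homeomorphism of $\overline\HH$ that commutes with $w\mapsto w+1$. Its dilatation at $w=x+iy$, and the hyperbolic distance from its value at $w$ to $g^k[w]$, are controlled by the quasisymmetry of $g^k$ on $[x-y,x+y]$; see \cite[Chapter IV]{Ah}. We project it to $\Omega$ and glue it to $(P|_Z)^k$. This gives a homeomorphism $\Theta_k$ of $\C$ with $\Theta_k(Z)=Z$ and $\Theta_k(c_j)=c_{j+k}$. Quasicircles are removable, so Lemma \ref{qs} and (L) give an absolute $K_0$ with the following properties.
\begin{itemize}
\item[($\Theta1$)] If $|k|\le q_n$, then $\Theta_k$ is $K_0$-quasiconformal on $Y_n$ and $\Theta_k(Y_n)\subset Y_{n-C}$. Moreover $\Theta_k(\Pi(w))$ is near $\Pi(g^k[w])$ when $y\le y_n(x)$.
\item[($\Theta2$)] $\Theta_{q_n}$ is $K_0$-quasiconformal on $\C$, and $\Theta_{q_n}(z)$ is near $z$ for $z\notin Y_n$.
\end{itemize}
Let $\Gamma_n=\{\Pi(iy):0<y\le u_n\}$. This is an arc from $e_n$ to $\omega$.

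\begin{lemma}\label{packing}
There is an absolute integer $N_0$ with the following property. Let $k_1,\dots,k_{N_0}$ be distinct integers with $|k_j|\le q_n/2$, and let $\Gamma_n\subset B(\omega,R)$. Suppose that each $\Theta_{k_j}$ is $K_0$-quasiconformal on $B(\omega,4R)$ and that $|\Theta_{k_j}(e_n)-c_{k_j}|\ge s$. Then $\diam\{c_{k_1},\dots,c_{k_{N_0}}\}\gtrsim s$.
\end{lemma}

\begin{proof}
By Lemma \ref{scaling}(c) and (Q), every point $\zeta$ of $\Theta_{k_j}(\Gamma_n)$ satisfies $\delta(\zeta)\asymp|\zeta-c_{k_j}|$. For a small $\eps>0$, choose $\zeta_j$ on this arc with $|\zeta_j-c_{k_j}|=\eps s$. Since $\delta(\zeta_j)\lesssim\eps\,\delta(\Theta_{k_j}(e_n))$, the hyperbolic distance between $\zeta_j$ and $\Theta_{k_j}(e_n)$ tends uniformly to infinity as $\eps\to0$.

By ($\Theta1$), $\Theta_{k_j}(e_n)$ is near $\Pi(x_{k_j}+iy_n(x_{k_j}))$, and $\zeta_j$ is near $\Pi(x_{k_j}+ih_j)$ for some $h_j\lesssim y_n(x_{k_j})$. So $h_j/y_n(x_{k_j})\to0$ uniformly as $\eps\to0$. By \eqref{best}, $\dist(x_{k_j}-x_{k_l},\ZZ)\ge y_n(x_{k_j})$ for $l\neq j$. We can therefore fix an absolute $\eps$ for which the points $\zeta_j$ are at hyperbolic distance more than $1$ from each other. Their mutual Euclidean distances are then $\gtrsim\eps s$. If the diameter in the statement were less than $\eps s$, all the $\zeta_j$ would lie in a disk of radius $2\eps s$. This is impossible if $N_0$ is large.
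\end{proof}

\begin{proposition}\label{euclid}
There is an absolute $\eps_1>0$ such that
\begin{enumerate}[\rm (a)]
\item $B(\omega,\eps_1\ell_n)\subset Y_n$;
\item $\ell_{n+j}\lesssim\tau^j\ell_n$ for $j\ge0$;
\item $P(B(\omega,\eps_1\ell_n))\subset Y_n$;
\item in the coordinate $(z-\omega)/\ell_n$, the maps $\Theta_{q_n}$ and their inverses lie in a fixed compact family of homeomorphisms of $\C$; in particular $|c_{\pm q_n}-\omega|\lesssim\ell_n$;
\item $|c_k-\omega|\gtrsim\ell_n$ for $0<|k|\le q_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\le m<n+N_0$. By ($\Theta2$), $\Theta_{q_m}(e_n)$ is near $e_n$. Lemma \ref{scaling}(c) and (Q) give
\begin{equation}\label{norm}
|\Theta_{q_m}(e_n)-c_{q_m}|\asymp\delta(\Theta_{q_m}(e_n))\asymp\ell_n,\qquad|\Theta_{q_m}(e_n)-e_n|\lesssim\ell_n .
\end{equation}
For $m=n$ this proves (d).

(a) Put $n'=n+N_0+2$. As $\ell_{n'}\asymp\ell_n$, (Q) and \eqref{norm} give $|\Theta_{q_m}(e_{n'})-c_{q_m}|\gtrsim\ell_n$. By Lemma \ref{packing} at level $n'$, one of our $N_0$ values of $m$ satisfies $|c_{q_m}-\omega|\gtrsim\ell_n$. Now let $z\notin Y_n$, and suppose $d=|z-\omega|\le\ell_n/2$. By ($\Theta2$), $|\Theta_{q_m}(z)-z|\lesssim d$. Applying (Q) to the triple $z,\omega,e_n$, we obtain
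\[
\ell_n\lesssim|c_{q_m}-\omega|\le|\Theta_{q_m}(\omega)-\Theta_{q_m}(z)|+Cd\lesssim\eta(2d/\ell_n)\,\ell_n+d .
\]
Hence $d\gtrsim\ell_n$.

(b) For $m\ge n$ we have $e_n\notin Y_m$, so $\ell_m\lesssim\ell_n$ by (a). If $\ell_{n+j}\ge\ell_n/2$, it follows that $|e_m-\omega|\asymp\delta(e_m)\asymp\ell_n$ for all $m\in[n,n+j]$. By (R1), the points $e_n,e_{n+2},e_{n+4},\dots$ are uniformly separated in the hyperbolic metric. So those with index at most $n+j$ are at mutual distances $\gtrsim\ell_n$, and $j$ is bounded. This gives (b).

(c) Take $m=n+C$ with $\Theta_1(Y_m)\subset Y_n$, and let $B=B(\omega,\eps_1\ell_m)\subset Y_m$. The connected set $Z$ contains a point $\zeta$ with $|\zeta-\omega|=\eps_1\ell_m/2$, and $|\Theta_1(\zeta)-v|=|\zeta-\omega|^2$. By (Q), $\Theta_1(B)$, and hence $Y_n$, contains a disk about $v$ of radius $\asymp\ell_n^2$. This gives (c) with a smaller $\eps_1$.

(e) Choose $m=n+C$ with $N_0q_n\le q_m/2$, and let $B=B(\omega,\eps_1\ell_m)\subset Y_m$. By (b) there is $m'=m+C$ with $\Gamma_{m'}\subset B(\omega,\eps_1\ell_m/4)$. Suppose $|c_k-\omega|\le\eps\ell_n$. Below, $o(1)$ tends uniformly to $0$ with $\eps$.

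The map $\Theta_{-k}$ is $K_0$-quasiconformal on $B$ and sends $c_k$ to $\omega$. By ($\Theta1$), $\Theta_{-k}(B)$ omits the point $e_{m-C}$, whose distance from $\omega$ is $\lesssim\ell_n$. By (Q), $\Theta_{-k}$ sends points within $o(1)\ell_n$ of $\omega$ to points within $o(1)\ell_n$ of $\omega$. Applying this $N_0$ times, we get
\begin{equation}\label{cluster}
|c_{-jk}-\omega|=o(1)\ell_n\qquad(1\le j\le N_0).
\end{equation}
On the other hand, $\Theta_{-jk}(e_{m'})$ is near $z_j=\Pi(x_{-jk}+iy_{m'}(x_{-jk}))$, which is not in $Y_{m'}$. By (a) and \eqref{cluster},
\[
\ell_n\lesssim|z_j-c_{-jk}|\lesssim|\Theta_{-jk}(e_{m'})-c_{-jk}| .
\]
For small $\eps$, Lemma \ref{packing} at level $m'$ now contradicts \eqref{cluster}.
\end{proof}

We can now locate the copies of $\xi\mapsto\xi^2$ mentioned in the introduction.

\begin{definition}[Fold of $P$]
Let $\phi,\psi:\DD\to\C$ be univalent. The pair $(\phi,\psi)$ \emph{lies in} a set if both images do. Its \emph{size} is the largest $s$ with $B(\phi(0),s)\subset\phi(\DD)$ and $B(\psi(0),s)\subset\psi(\DD)$. It is a \emph{fold of $P$} if, for some $k,l\ge0$,
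\[
P^k(\phi(\xi))=P^l(\psi(\xi^2))\qquad(\xi\in\DD).
\]
The set $P^l(\psi(\DD))$ is then called its \emph{target}.
\end{definition}

\begin{lemma}\label{onefold}
There is a fold of $P$ of size $\asymp\ell_n$, with $k=2q_n+1$, $l=1$ and target in $B(v,C\ell_n^2)$, which lies in a hyperbolic ball of bounded radius about $e_n$. This ball also meets $Z'$.
\end{lemma}

\begin{proof}
Put $q=q_n$. The finite critical values of $P^{2q}$ are the points $c_j=\Theta_q(c_{j-q})$, $1\le j\le2q$. By Proposition \ref{euclid}(d),(e), there is an absolute $\eps$ such that $c_q$ is the only one in $B(c_q,\eps\ell_n)$. Let $U$ be the component of the preimage of this disk under $P^{2q}$ that contains $c_{-q}$. The local degree at $c_{-q}$ is $2$, so there is a conformal map $\phi_0:(\DD,0)\to(U,c_{-q})$ with
\[
P^{2q}(\phi_0(\xi))=\psi_0(\xi^2),\qquad\text{where }\psi_0(\xi)=c_q+\eps\ell_n\xi .
\]
The connected set $Z$ is not contained in $U$, so it contains a point $\zeta=\phi_0(\xi)$ with $|\xi|=1/2$. On $Z$ we have $P^{2q}=\Theta_q\circ\Theta_q$, so Proposition \ref{euclid}(d) gives $|\zeta-c_{-q}|\asymp\ell_n$. By Koebe's theorem, $|\phi_0'(0)|\asymp\ell_n$.

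Each of the points $z=\sigma(c_{\pm q})$ lies in $Z'$ and satisfies $|z-\omega|\asymp\ell_n$. By Proposition \ref{euclid}(a),(b), $z\in Y_{n-C}$. Since $P(z)\in Z$, Lemma \ref{shadow}(b) shows that $z$ is near some $e_m$. Then $\ell_m\asymp|z-\omega|\asymp\ell_n$, so $|m-n|$ is bounded and $z$ is near $e_n$. For a small absolute $c>0$, the maps $\phi(\xi)=\sigma(\phi_0(c\xi))$ and $\psi(\xi)=\sigma(\psi_0(c^2\xi))$ form the required fold.
\end{proof}

The next lemma says that an orbit moving away from $Z$ cannot miss these folds.

\begin{lemma}\label{visit}
There is an absolute $C_1$ such that, if $z\in Y_n$ and $P^N(z)\notin Y_{n-C_1}$, then $P^j(z)$ is near $e_n$ for some $j<N$.
\end{lemma}

\begin{proof}
The points $z_j=P^j(z)$, $0\le j\le N$, lie in $\Omega$. Choose $j<N$ with $z_j\in Y_n$ and $z_{j+1}\notin Y_n$. Write $z_j=\Pi(w)$ with $w=x+iy$, and apply Lemma \ref{shadow}(b).

Suppose that $z_j$ is near $e_m$ with $m\ge n$. Proposition \ref{euclid}(c) gives $\eps_1\ell_n\le|z_j-\omega|\lesssim\ell_m$. So $m-n$ is bounded, and $z_j$ is near $e_n$.

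Otherwise $z_{j+1}$ is near $\Pi(g[w])$. By (L), $g(x+y)-g(x)\gtrsim y_n(g(x))$, and Lemma \ref{qs}(a) gives $y\asymp y_n(x)$. Let $k\ge0$ be the first time at which $g^k(T_n(x))$ contains an integer. For $0\le l\le k$, the point $z_{j+l}$ is near $\Pi(g^l[w])$ by Lemma \ref{shadow}(a), and $\operatorname{Im}g^l[w]\asymp y_n(g^l(x))$ by (R4). By (L) all these points lie in $Y_{n-C_1}$ if $C_1$ is large enough, so $j+k<N$. By (R2), $z_{j+k}$ is near $e_n$.
\end{proof}

We now drop the assumption of bounded type. By a \emph{scale} we mean an integer power of $3$.

\begin{proposition}\label{many}
There are absolute constants $\kappa,\beta\in(0,1)$ with the following property. Let $\theta$ be any irrational number and let $\rho>0$. Suppose that $r=|z-\omega|$ is small enough, depending on $\theta$ and $\rho$, and that for some $N$ either $|P^N(z)|>3$ or $P^N(z)=-\lambda$. Then there are at least $\beta\log(1/r)$ scales $s\le r$ for which $B(z,s)$ contains a fold of $P$ of size at least $\kappa s$ with target in $B(v,\rho)$. If $P^N(z)=-\lambda$, these scales can be chosen with $s\ge1/|(P^N)'(z)|$.
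\end{proposition}

\begin{proof}
First let $\theta$ be of bounded type, and put $z_j=P^j(z)$. There is an absolute $n_1$ with $z_N\notin Y_{n_1}$. If $|z_N|>3$, this holds by (R1), because the lifts of $z_N$ have imaginary part $\gtrsim1$. The point $-\lambda=\sigma(0)$ lies in $Z'$, so if it is in $Y_n$ then it is near some $e_m$ with $m\ge n$. This gives $1/2=|-\lambda-\omega|\lesssim\ell_m\lesssim\tau^n$, which bounds $n$.

Let $C_\theta$ denote constants depending only on $q_{n_1+1}$. The circle is covered by $2q_{n_1+1}$ consecutive $n_1$-intervals, so $y_{n_1}\ge1/C_\theta$ by Lemma \ref{real}. Hence $\delta\ge1/C_\theta$ outside $Y_{n_1}$. In particular $\delta(-\lambda)\ge1/C_\theta$, and $\ell_n\ge C^{-n}/C_\theta$ by Lemma \ref{scaling}(c). Consider the levels $n$ with
\[
c\log(1/r)\le n\le2c\log(1/r),
\]
where $c>0$ is a small absolute constant. If $r$ is small in terms of $q_{n_1+1}$ and $\rho$, they all satisfy $r<\eps_1\ell_n$ and $n-C_1\ge n_1$, and the folds of Lemma \ref{onefold} have their targets in $B(v,\rho)$. By Lemma \ref{visit}, for each such $n$ the orbit passes near $e_n$ before time $N$. By (R1), a point is near only boundedly many $e_n$. So there are $\gtrsim\log(1/r)$ different times of such visits.

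As in \cite{Pe,Mc2}, we use the expansion of the hyperbolic metric. Put
\[
h_j=\frac1{\varrho_\Omega(z_j)\,|(P^j)'(z)|},\qquad\text{so that }h_0\lesssim r .
\]
The covering $P:\Omega\setminus Z'\to\Omega$ is a local isometry. The inclusion of $\Omega\setminus Z'$ in $\Omega$ is a contraction, by a definite factor at points that are near a point of $Z'$. Hence $h_{j+1}\le h_j$ for all $j<N$, and by Lemma \ref{onefold}, $h_{j+1}\le\tau h_j$ at each visit.

Suppose that $z_j$ is near $e_n$. Take a hyperbolic ball of bounded radius about $e_n$ containing $z_j$ and the fold $(\phi,\psi)$ of Lemma \ref{onefold}. Since $n$ is large, the ball of twice the radius is simply connected. It contains no critical value of $P^j$, so it carries a branch $\chi$ of $P^{-j}$ with $\chi(z_j)=z$. By Koebe's theorem, $(\chi\circ\phi,\chi\circ\psi)$ is a fold of size $\gtrsim h_j$ in $B(z,Ch_j)$, with the same target. Assign to this visit the smallest scale $s\ge Ch_j$. Each scale is assigned boundedly many times, and boundedly many of the assigned scales exceed $r$. If $z_N=-\lambda$, then $h_j\ge h_N\ge1/(C_\theta|(P^N)'(z)|)$, so at most $C_\theta$ of them are less than $1/|(P^N)'(z)|$. Discarding these scales proves the proposition for bounded type, with a threshold for $r$ that depends only on $q_{n_1+1}$ and $\rho$.

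For general $\theta$, let $P_\iota$ be the polynomial with rotation number $[a_1,\dots,a_\iota,1,1,\dots]$, and let $\iota\to\infty$. Each $q_n$ is eventually independent of $\iota$, and so is the threshold. If $|P^N(z)|>3$, put $z^\iota=z$. If $P^N(z)=-\lambda$, then $(P^N)'(z)\ne0$ because the critical orbit is infinite, so there are points $z^\iota\to z$ with $P_\iota^N(z^\iota)=-P_\iota'(0)$. Apply the above to $P_\iota$ and $z^\iota$. The levels $n$ and the times $j$ stay in finite sets. So do the exponents $k=j+2q_n+1$ and $l=j+1$, and the scales $s\asymp\ell_n/|(P_\iota^j)'(z^\iota)|$. Along a subsequence all of these are constant, and by Montel's theorem the folds converge. The limits are folds of $P$ with the required properties.
\end{proof}

The same approximation, applied to Proposition \ref{euclid}(b),(d), gives for every irrational $\theta$
\begin{equation}\label{returns}
|P^{q_n}(\omega)-\omega|\lesssim\tau^n .
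\end{equation}

\section{Folded Beltrami coefficients and $C^{1+\alpha}$-conformal mappings}

This section involves no dynamics. For $\nu\in L^\infty(\C)$ and holomorphic $\phi$, we write $\phi^*\nu=(\nu\circ\phi)\,\overline{\phi'}/\phi'$.

\begin{definition}[Folded coefficient]
A pair of univalent maps $\phi,\psi:\DD\to\C$ is a \emph{fold of $\nu$} if $\phi^*\nu=\Psi^*\nu$ almost everywhere, where $\Psi(\xi)=\psi(\xi^2)$. A scale $s$ is \emph{$\kappa$-good} for $z$ if $B(z,s)$ contains a fold of $\nu$ of size at least $\kappa s$. We say that $\nu$ is \emph{$(\kappa,\beta)$-folded} at $z_0$ if, in some neighborhood of $z_0$, almost every $z$ with $\nu(z)\ne0$ has at least $\beta\log(1/|z-z_0|)$ scales $s\le|z-z_0|$ that are $\kappa$-good.
\end{definition}

\begin{theorem}\label{criterion}
Let $\kappa,\beta\in(0,1)$. There is $\alpha>0$, depending only on $\kappa$ and $\beta$, such that every quasiconformal homeomorphism $\Phi$ of $\C$ whose Beltrami coefficient is $(\kappa,\beta)$-folded at $z_0$ is $C^{1+\alpha}$-conformal at $z_0$, with $\Phi'(z_0)\neq0$.
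\end{theorem}

In the next two lemmas, constants depend only on $\kappa$.

\begin{lemma}\label{test}
If a square $Q$ of side $s$ contains a fold of $\nu$ of size at least $\kappa s$, then there is $h:Q\to\C$ with $\avg_Qh=1$, $\Lip(h)\le C/s$ and $\int_Q\nu h=0$.
\end{lemma}

\begin{proof}
We may take $s=1$. Put $p=\overline{\phi'(0)}/\phi'(0)$. We have $\overline{\Psi'(\xi)}/\Psi'(\xi)=(\bar\xi/\xi)\,\overline{\psi'(\xi^2)}/\psi'(\xi^2)$. By Koebe's theorem, the arguments of $\phi'$ and $\psi'$ are almost constant on a disk about $0$ of small absolute radius. In this disk we choose a point $\xi_0\neq0$ of fixed modulus and suitable argument, so that
\[
\bigl|\,\overline{\phi'}/\phi'-\overline{\Psi'}/\Psi'-2p\,\bigr|\le1\quad\text{on }B=B(\xi_0,|\xi_0|/100).
\]
Both $\phi$ and $\Psi$ are univalent on $B$. Let $\chi\ge0$ be a translate of a fixed smooth bump function, with compact support in $B$, and put
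\[
h_0=\frac{\chi}{(\phi')^2}\circ\phi^{-1}-\frac{\chi}{(\Psi')^2}\circ(\Psi|_B)^{-1},
\]
each term being extended by zero. Koebe's theorem gives $\Lip(h_0)\le C$. Changing variables,
\[
\int\nu h_0=\int\chi\,(\phi^*\nu-\Psi^*\nu)=0,\qquad
\Bigl|\int h_0\Bigr|=\Bigl|\int\chi\,\bigl(\overline{\phi'}/\phi'-\overline{\Psi'}/\Psi'\bigr)\Bigr|\ge\int\chi .
\]
Take $h=h_0/\int h_0$.
\end{proof}

\begin{lemma}\label{cancel}
There is $\gamma=\gamma(\kappa)>0$ with the following property. Suppose that $\|\nu\|_\infty\le1$, and that almost every $z\in B(0,2R)$ with $\nu(z)\ne0$ has at least $M$ scales $s\le R$ that are $\kappa$-good. Then every Lipschitz function $h$ supported in $B(0,R)$ satisfies
\[
\Bigl|\int\nu h\Bigr|\le Ce^{-\gamma M}R^3\Lip(h).
\]
\end{lemma}

\begin{proof}
Call a square \emph{folded} if it contains a fold of $\nu$ of size at least $\kappa/3$ times its side. Fix a square $Q$, and divide it into $9^j$ equal squares of \emph{generation} $j$, for $j\ge0$. Let $\mathcal N(z)\le\infty$ be the number of folded squares, of all generations, that contain $z$. We claim that for some $\gamma_0=\gamma_0(\kappa)>0$,
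\begin{equation}\label{martingale}
|\avg_Q\nu|^2\le\avg_Q\bigl(e^{-\gamma_0\mathcal N}|\nu|^2\bigr).
\end{equation}

Let $m_j$ be the function obtained by averaging $\nu$ on each square of generation $j$, and put $\Delta_j=m_{j+1}-m_j$. Let $Q'$ be a folded square of generation $j$, and expand the identity $\avg_{Q'}(\nu h)=0$ of Lemma \ref{test} in martingale differences. The first term is the value of $m_j$ on $Q'$, and the difference of $h$ of order $j+l$ is at most $C3^{-l}$. By Cauchy--Schwarz,
\begin{equation}\label{local}
|m_j|^2\le C\sum_{l\ge0}3^{-l}\avg_{Q'}|\Delta_{j+l}|^2\quad\text{on }Q'.
\end{equation}
Let $W_j(z)=e^{-\gamma_0\mathcal N_j(z)}$, where $\mathcal N_j$ counts only the folded squares of generation less than $j$, and put $d_j=\int_QW_{j+1}|\Delta_j|^2$. Note that $\sum d_j<\infty$. Since $W_{j+1}$ is constant on squares of generation $j$,
\[
\int_QW_{j+1}|m_{j+1}|^2-\int_QW_j|m_j|^2=d_j-\int_Q(W_j-W_{j+1})|m_j|^2 .
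\]
The function $W_j-W_{j+1}$ is at most $\gamma_0W_j$, and vanishes off the folded squares of generation $j$. Also $W_j\le e^{\gamma_0(l+1)}W_{j+l+1}$. By \eqref{local}, the last integral is at most
\[
C\gamma_0\sum_{l\ge0}3^{-l}e^{\gamma_0(l+1)}d_{j+l}.
\]
Choose $\gamma_0$ so that $C\gamma_0\sum_l3^{-l}e^{\gamma_0(l+1)}\le1$. Summing over $j$, we get $\int_Q|m_0|^2\le\lim_j\int_QW_j|m_j|^2$. Since $m_j\to\nu$ boundedly almost everywhere, this is \eqref{martingale}.

We may assume $M\ge10$. Let $s$ be the largest scale not exceeding $3^{-M/2}R$. Tile the plane by squares of side $s$, translated by a uniformly distributed random vector, and subdivide each as above. For fixed $z$, the events ``$z$ lies in the central ninth of its square of generation $j$'' are independent, and each has probability $1/9$. If this event occurs and $3^{-j-1}s$ is $\kappa$-good for $z$, then that square is folded. A point $z$ as in the hypothesis has at least $M/2-2$ good scales smaller than $s$. So the expectation of $e^{-\gamma_0\mathcal N(z)}$ is at most
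\[
\bigl(1-\tfrac19(1-e^{-\gamma_0})\bigr)^{M/2-2}\le Ce^{-2\gamma M}
\]
for some $\gamma\in(0,1/2)$. The squares that meet $B(0,R)$ lie in $B(0,2R)$. By \eqref{martingale} and Fubini's theorem, some tiling satisfies $\int_{B(0,R)}|m_0|^2\le Ce^{-2\gamma M}R^2$. For this tiling,
\[
\Bigl|\int\nu h\Bigr|\le\Bigl|\int m_0h\Bigr|+\Bigl|\int(\nu-m_0)h\Bigr|\le C\bigl(e^{-\gamma M}R^3+sR^2\bigr)\Lip(h),
\]
which gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We integrate along a path of Beltrami coefficients; compare the use of cross-ratio variations in \cite{Sh2}. Assume that $z_0=0$ and that $\Phi$ fixes $0$ and $1$. Let $\mu$ be its Beltrami coefficient and $K$ its dilatation. For $t\in[0,1]$, let $\Phi_t$ have coefficient $t\mu$ and fix $0,1,\infty$. By the Ahlfors--Bers formula \cite[Chapter V]{Ah}, $\partial_t\Phi_t=V_t\circ\Phi_t$, where
\[
V_t(z)=-\frac1\pi\int\nu_t(\zeta)\,\frac{z(z-1)}{\zeta(\zeta-1)(\zeta-z)}\,dA(\zeta),\qquad
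\nu_t\circ\Phi_t=\frac{\mu}{1-t^2|\mu|^2}\,\frac{\partial\Phi_t}{\overline{\partial\Phi_t}} .
\]
Here $\nu_t$ is the derivative at $t'=t$ of the coefficient of $\Phi_{t'}\circ\Phi_t^{-1}$. It is bounded in terms of $K$, and it vanishes almost everywhere on the image of $\{\mu=0\}$.

\medskip\noindent\emph{Claim 1.} If $(\phi,\psi)$ is a fold of $\mu$, then $\nu_t$ has a fold with images $\Phi_t(\phi(\DD))$, $\Phi_t(\psi(\DD))$ and centers $\Phi_t(\phi(0))$, $\Phi_t(\psi(0))$.

\smallskip
Write $\Phi_t\circ\psi=\tilde\psi\circ\chi_2$, with $\tilde\psi$ univalent and $\chi_2$ a quasiconformal homeomorphism of $\DD$ fixing $0$. Let $\chi_1$ be a homeomorphism of $\DD$ with $\chi_1(\xi)^2=\chi_2(\xi^2)$. Its coefficient is $t\Psi^*\mu=t\phi^*\mu$, so $\tilde\phi=\Phi_t\circ\phi\circ\chi_1^{-1}$ is univalent. Also $\tilde\psi(\xi^2)=\Phi_t\circ\Psi\circ\chi_1^{-1}(\xi)$. The maps $\Phi_{t'}\circ\phi$ and $\Phi_{t'}\circ\Psi$ have the same coefficient, and so do their compositions with $\chi_1^{-1}$. Thus $(\tilde\phi,\tilde\psi)$ is a fold of the coefficient of $\Phi_{t'}\circ\Phi_t^{-1}$ for every $t'$. Differentiating in $t'$ proves the claim.

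Claims 2 and 3 serve to make $\alpha$ independent of $K$.

\medskip\noindent\emph{Claim 2.} For each $\eps>0$ there is $M=M(\eps,\kappa,K)$ such that the following holds for all $z$ and $s>0$. If almost every $z'\in B(z,Ms)$ with $\mu(z')\ne0$ has at least $M$ scales $\le Ms$ that are $\kappa$-good, then
\begin{equation}\label{affine}
\Bigl|\frac{\Phi_t(z+s\zeta)-\Phi_t(z)}{\Phi_t(z+s)-\Phi_t(z)}-\zeta\Bigr|\le\eps\qquad(|\zeta|\le1,\ 0\le t\le1).
\end{equation}

By an affine change of coordinates we may take $z=0$ and $s=1$. Consider a sequence of coefficients $\mu$, with dilatation at most $K$, that satisfy the hypothesis with $M\to\infty$. By Claim 1 and (Q), the $\kappa$-good scales of $z'$ for $\mu$ give $\kappa'$-good scales of $\Phi_t(z')$ for $\nu_t$. Both $\kappa'$ and the multiplicity of this correspondence depend only on $\kappa$ and $K$. Lemma \ref{cancel}, applied for each fixed $R$, shows that $\nu_t\to0$ weak-$*$ for every $t$. The kernel defining $V_t(z)$ depends continuously on $z$ in $L^1$, so $V_t\to0$ locally uniformly. By dominated convergence, $\Phi_t(\zeta)-\zeta=\int_0^tV_{t'}(\Phi_{t'}(\zeta))\,dt'$ tends to $0$, uniformly for $|\zeta|\le1$ and $t\in[0,1]$. This proves the claim.

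Fix $\eps=\kappa/100$ and the corresponding $M$. Claim 2 applies at $z=0$ for all small $s$. Iterating \eqref{affine} over consecutive scales, we obtain
\begin{equation}\label{holder}
|z|^2\le|\Phi_t(z)|\le|z|^{1/2}
\end{equation}
on a neighborhood of $0$ that is independent of $t$.

\medskip\noindent\emph{Claim 3.} The coefficient $\nu_t$ is $(\kappa/10,\beta/10)$-folded at $0$, on a neighborhood independent of $t$.

\smallskip
Let $z$ be a typical point with $\mu(z)\ne0$ and $r=|z|$ small, and put $\Lambda=\beta\log(1/r)$. Let $s$ be one of the $\lfloor\Lambda/2\rfloor$ largest $(\kappa/3)$-good scales of $z$ not exceeding $r$. Almost every $z'\in B(z,Ms)$ with $\mu(z')\ne0$ has at least $\Lambda-\log(M+1)$ scales $s'\le(M+1)r$ that are $\kappa$-good. If such a scale exceeds $Ms$, then $3s'$ is a $(\kappa/3)$-good scale of $z$ larger than $s$. By the choice of $s$, this happens for at most $\Lambda/2+C\log(M+1)$ of them. For small $r$ at least $M$ scales remain, so \eqref{affine} holds for $z$ and $s$.

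Put $\tilde s=|\Phi_t(z+s)-\Phi_t(z)|$. By Claim 1 and \eqref{affine}, $B(\Phi_t(z),(1+\eps)\tilde s)$ contains a fold of $\nu_t$ of size at least $(\kappa/3-2\eps)\tilde s$. So the smallest scale $\ge(1+\eps)\tilde s$ is $(\kappa/10)$-good for $\Phi_t(z)$. By \eqref{affine}, each scale arises in this way at most twice. By (Q), the number of these scales that exceed $|\Phi_t(z)|$ is bounded in terms of $K$. For small $r$ we are left with at least $\Lambda/5$ scales, and $\Lambda/5\ge(\beta/10)\log(1/|\Phi_t(z)|)$ by \eqref{holder}. This proves the claim.

\medskip
From now on the implied constants may depend on $\Phi$, but not on $t$. Claim 3 and Lemma \ref{cancel} give $\gamma_1=\gamma_1(\kappa,\beta)>0$ such that, for small $R$ and $h$ supported in $B(0,R)$,
\begin{equation}\label{weak}
\Bigl|\int\nu_th\Bigr|\lesssim R^{3+\gamma_1}\Lip(h).
\end{equation}
Let $r=|z|$ be small and $r/2\le|z'|\le r$. Then
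\[
\frac{V_t(z)}{z}-\frac{V_t(z')}{z'}=-\frac1\pi\int\nu_tk,\qquad k(\zeta)=\frac{z-z'}{\zeta(\zeta-z)(\zeta-z')} .
\]
The function $k$ has simple poles with residues $O(1/r)$, and is $O(r/|\zeta|^3)$ for $|\zeta|\ge2r$. For small $\epsilon>0$, take a cutoff $0\le\chi\le1$ with $\Lip(\chi)\lesssim1/(\epsilon r)$ that vanishes within $\epsilon r$ of the poles and outside $B(0,r/\epsilon)$, and equals $1$ at the points of $B(0,r/(2\epsilon))$ at distance at least $2\epsilon r$ from the poles. Then $\int|k|(1-\chi)\lesssim\epsilon$ and $\Lip(k\chi)\lesssim\epsilon^{-2}r^{-3}$. By \eqref{weak},
\[
\Bigl|\int\nu_tk\Bigr|\lesssim\epsilon+r^{\gamma_1}\epsilon^{-5-\gamma_1}.
\]
Choose $\epsilon=r^{2\alpha}$ with $2\alpha=\gamma_1/(6+\gamma_1)$, so that both terms equal $r^{2\alpha}$. Summing over dyadic radii, we find $V_t(z)/z=A_t+O(|z|^{2\alpha})$, where $A_t$ is a bounded measurable function of $t$. By \eqref{holder},
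\[
\frac{\Phi(z)}z=\exp\int_0^1\frac{V_t(\Phi_t(z))}{\Phi_t(z)}\,dt=\exp\Bigl(\int_0^1A_t\,dt\Bigr)\bigl(1+O(|z|^\alpha)\bigr).\qedhere
\]
\end{proof}

\section{Quasiconformal surgery and Proof of Theorems A and C}

Let $\kappa$ and $\beta$ be the constants of Proposition \ref{many}, and let $\alpha$ be given by Theorem \ref{criterion} for the pair $(\kappa/3,\beta/2)$. Let $\theta$ be irrational. Let $D$ be either empty or, if $P$ has a Siegel disk $S$, a disk $D\Subset S$ bounded by an invariant curve. Put $\GOD=\bigcup_{n\geq 0} P^{-n}(D)$. Constants $C_D$ depend on $\theta$ and $D$.

Each component of $\GOD$ other than $D$ is mapped conformally onto $\sigma(D)$ by some iterate $P^N$. We call the preimage of $-\lambda$ its \emph{center}.

\begin{lemma}\label{small}
Let $z\in\GOD$ be close enough to $\omega$, and let $z^*$ be the center of its component, with $P^N(z^*)=-\lambda$. Then
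\[
|z-z^*|+\dist(z,J(P))\le\frac{C_D}{|(P^N)'(z^*)|}\le C_D'\,|z-\omega|^{1+\beta}.
\]
\end{lemma}

\begin{proof}
Put $d=1/|(P^N)'(z^*)|$. Since $\omega\in J(P)$, the iterate $P^N$ maps the Fatou component $U$ of $z$ conformally onto $\sigma(S)$. As $D\Subset S$, Koebe's theorem gives $|z-z^*|\le C_Dd$ and $d/C_D\le\dist(z,\partial U)\le C_Dd$. This proves the first inequality. Since $\omega\notin U$, it also shows that $r=|z^*-\omega|\le C_D|z-\omega|$. By Proposition \ref{many} there are at least $\beta\log(1/r)$ scales between $d$ and $r$, so $d\le3r^{1+\beta}$.
\end{proof}

\begin{proposition}\label{general}
Let $E\subset\C$ be closed, with $P(E)\subset E$ and $v\notin E$. Let $\Phi$ be a quasiconformal homeomorphism of $\C$ whose coefficient $\mu$ vanishes almost everywhere on $K(P)\setminus\GOD$ and satisfies $P^*\mu=\mu$ almost everywhere outside $E$. Then $\Phi$ is $C^{1+\alpha}$-conformal at $\omega$, and $\Phi'(\omega)\ne0$.
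\end{proposition}

\begin{proof}
Choose $\rho$ with $B(v,\rho)\cap E=\emptyset$, and let $(\phi,\psi)$ be a fold of $P$ with target in $B(v,\rho)$. As $E$ is forward invariant, the orbits of $\phi(\DD)$ and $\psi(\DD)$ avoid $E$ on their way to the target. Hence
\[
\phi^*\mu=(P^k\circ\phi)^*\mu=(P^l\circ\Psi)^*\mu=\Psi^*\mu,
\]
and $(\phi,\psi)$ is a fold of $\mu$.

Almost every $z$ with $\mu(z)\ne0$ either escapes to infinity or lies in $\GOD$. Let $z$ be close to $\omega$. If it escapes, Proposition \ref{many} provides its good scales directly. If $z\in\GOD$, we apply the proposition to $z^*$. By Lemma \ref{small}, $|z^*-\omega|\le2|z-\omega|$, and all but $C_D$ of the resulting scales satisfy $|z-z^*|\le s\le|z-\omega|/3$. For these, $3s$ is $(\kappa/3)$-good for $z$. So $\mu$ is $(\kappa/3,\beta/2)$-folded at $\omega$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
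Restrict $\Phi$ to a smaller Jordan neighborhood of $K(P)$, and extend it to a quasiconformal homeomorphism of $\C$. Let $E$ be the closed exterior of an equipotential of $P$. If the equipotential is close enough to $K(P)$, then $\Phi$ conjugates $P$ to a holomorphic map outside $E$. Apply Proposition \ref{general} with $D=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We recall the surgery of \cite{Sh1} and \cite[Section 3]{FH}, to make clear that it uses no arithmetic. Let $U$ be the bounded domain enclosed by an invariant curve of $H$. By the maximum principle, $U$ contains the pole $-a$. Extend the linearizing coordinate on $\partial U$ to a quasiconformal map $\chi:U\to\DD$, and put
\[
F=f\ \text{ on }\RS\setminus U,\qquad F=\chi^{-1}(\lambda\chi)\ \text{ on }U .
\]
The map $F$ is quasiregular. The only preimage of $\infty$ is $\infty$ itself, with multiplicity $2$. Spread the Beltrami coefficient of $\chi$ to the iterated preimages of $U$ by pulling back, and set it equal to zero elsewhere. The result is $F$-invariant and has norm less than $1$. Integrating it conjugates $F$ to a quadratic polynomial with a fixed point of multiplier $\lambda$, which we normalize to be $P$. We obtain a quasiconformal map $\Phi$ fixing $\infty$ with $\Phi\circ P=F\circ\Phi$. Put $D=\Phi^{-1}(U)$.

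\emph{Properties} (a) \emph{and} (c). These hold by construction. The bounded invariant domain $\Phi^{-1}(U\cup H)$ lies in $S$, so $D\Subset S$.

\emph{Property} (b). The annulus $\Phi(S\setminus\overline D)$ is $f$-invariant and meets $H$, so it lies in $H$. Thus $\Phi(S)=U\cup H$ and $\Phi(\partial S)=\partial^2H$. The basin of infinity of $F$ is connected and misses $U$, and $A_f(\infty)$ misses $U$ as well. Hence they coincide, and $\Phi(J(P))=\partial A_f(\infty)$. Finally, $\Phi(\omega)$ is the only finite critical point of $f$ outside $U$, namely $\omega_2$.

\emph{Property} (d). By (a), the coefficient of $\Phi$ is $P$-invariant outside $\overline D$. In view of (c), Proposition \ref{general} applies with $E=\overline D$.
\end{proof}

\section{Similarity of the Julia sets.\\ Proof of Theorem B and Corollary \ref{cor}}

We first check that
\begin{equation}\label{sandwich}
\Phi(J(P))=\partial A_f(\infty)\subset J(f)\subset\Phi(J(P)\cup\GOD).
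\end{equation}
Only the last inclusion needs an argument. The orbit of a point $z\notin J(P)\cup\GOD$ avoids $D$, and either escapes or lands in $S\setminus D$. So the $f$-orbit of $\Phi(z)$ either escapes or lands in $H$, and $\Phi(z)\notin J(f)$.

By Lemma \ref{small}, every point $z\in J(P)\cup\GOD$ close to $\omega$ is within $O(|z-\omega|^{1+\beta})$ of $J(P)$. By Theorem A,
\begin{equation}\label{expansion}
\Phi(z)-\omega_2=L(z-\omega)+O(|z-\omega|^{1+\alpha}).
\end{equation}
Therefore $X-\omega_2\tsim L(J(P)-\omega)$, with exponent $\min(\alpha,\beta)$, for every compact set $X$ between $\Phi(J(P))$ and $\Phi(J(P)\cup\GOD)$. Together with \eqref{sandwich} and transitivity, this proves part (a).

The orbit of $\omega$ lies in $J(P)$, so $f^{q_n}(\omega_2)=\Phi(P^{q_n}(\omega))$. Part (b) follows from \eqref{expansion} and \eqref{returns}.

For part (c), note that $\Phi$ carries $S$ to $H$ in a neighborhood of $\omega$. By \eqref{expansion}, $\Phi$ and $\Phi^{-1}$ have nonzero complex derivatives at $\omega$ and $\omega_2$. So the image under either map of an open triangle with a vertex at the critical point contains a shorter and narrower triangle with a vertex at the other critical point. \qed

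\subsubsection*{Proof of Corollary \ref{cor}}

We have $1/f_{a,b}(1/z)=f_{a,1/b}(z)$. The inversion exchanges the two sides of the ring, and replaces $\theta$ by $1-\theta$. The quadratic polynomial with this rotation number is $z\mapsto\overline{P(\bar z)}$. Theorem B for $f_{a,1/b}$ therefore gives the statement for $\omega'=\omega$ and $u=\omega_1$, and Theorem B for $f$ gives it for $u=\omega_2$.

By Theorem A for these two maps, the orbits of $\omega_1$ and $\omega_2$ are infinite and stay on opposite sides of $H$. So the iterate of $f$ that sends $u$ to $\omega_j$ is conformal near $u$. Likewise, the iterate of $P$ that sends $\omega'$ to $\omega$ is conformal near $\omega'$. These maps preserve the Julia sets and agree with their linear parts up to a quadratic error, which proves the corollary. \qed

\end{document}
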